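\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cx}{\mathcal{C}}

\begin{document}

\title{A short proof of the characterization of time-dependent product-form Poisson distributions for reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson, Schnoerr, and Yuan proved that a stochastic mass action system started from a product of Poisson distributions keeps that form exactly when its deterministic trajectory balances every complex of order two or more (the DR condition). We give a short, self-contained proof of their theorem. When a product of Poissons is substituted into the master equation, each side becomes a finite linear combination of translates of that distribution. Equating coefficients gives the rate equation and the DR condition together. The coefficients of order zero and one also keep the trajectory positive and finite, and a one-sided comparison gives uniqueness for the master equation and non-explosivity.
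\end{abstract}

\section{Introduction}

A reaction network with mass action kinetics has a deterministic model, in which concentrations solve a polynomial ODE, and a stochastic model, in which molecular counts form a Markov chain $X_t$ on $\Z^d_{\ge0}$. The two are linked by the products of Poisson distributions
\begin{equation}\label{eq:poisson}
p_c(x)=\prod_{i=1}^d e^{-c_i}\frac{c_i^{x_i}}{x_i!},\qquad x\in\Z^d_{\ge0}.
\end{equation}
In \cite{ACK}, Anderson, Craciun, and Kurtz showed that $p_c$ is a stationary solution of the master equation whenever $c$ is a complex balanced equilibrium of the ODE. See \cite{CW} for the converse, \cite{ACKK} for non-explosivity of these models, and \cite{BF,Lubensky} for treatments in the language of creation and annihilation operators.

Away from equilibrium, one can ask when a process started from $p_{\tilde c}$ has a distribution of the form $p_{c(t)}$ at every later time. This always happens if no complex contains more than one molecule \cite{GC,JH}. In \cite{ASY}, Anderson, Schnoerr, and Yuan settled the general case: it happens if and only if the ODE solution starting at $\tilde c$ satisfies their \emph{dynamical and restricted} (DR) complex balance condition.

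The purpose of this paper is to simplify the proof. The argument in \cite{ASY}, which is the only earlier proof of the full statement that we know, has five parts:
\begin{enumerate}[(a)]
\item Dynkin's formula and a truncation show that $c(t)$ solves the ODE;
\item the ODE is used to rewrite the master equation in terms of auxiliary polynomials;
\item those polynomials are shown to be linearly independent;
\item a DR trajectory is shown to be positive, and to exist for all time because it solves a linear system, which is proved with linkage classes and a nonsingularity criterion for weakly diagonally dominant matrices;
\item uniqueness for the master equation is quoted from \cite{AK}.
\end{enumerate}
Here (a)--(c) are replaced by one comparison of coefficients (Lemma \ref{lem:compare}), in which the ODE is a conclusion and does not have to be derived beforehand. Part (d) is replaced by two scalar differential inequalities (Lemma \ref{lem:global}), and (e) is proved directly (Lemma \ref{lem:unique}). No property of the reaction graph and no stochastic calculus is used.

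Several ingredients are borrowed. The action of the master equation on $p_c$ is the coherent state computation of Baez and Fong \cite{BF}, written without generating functions. Extracting balance equations by linear independence is the strategy of both \cite{CW} and \cite{ASY}. The hypothesis of Lemma \ref{lem:unique} is a time-dependent form of the non-explosivity criterion in \cite{ACKK}, and its proof is the standard positive-part estimate associated with Kato's inequality \cite{Kato}.

Section \ref{sec:model} sets up the models and expresses the DR condition through net fluxes. Section \ref{sec:results} explains where the argument comes from, and then states and proves the theorem. Section \ref{sec:examples} has two examples. The linearity found in (d) is not needed for the theorem, but it is useful in applications, so we give it a short proof in Appendix \ref{app:linear}.

\section{Mathematical model}\label{sec:model}

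We write $e_1,\dots,e_d$ for the standard basis of $\R^d$, and set $\|z\|_1=\sum_i|z_i|$, $x!=\prod_i x_i!$, and $c^z=\prod_i c_i^{z_i}$, with $0^0=1$. Vectors are compared componentwise. Every function on $\Z^d_{\ge0}$ is extended by zero to $\Z^d$.

\begin{definition}
A \emph{reaction network} on the species $S_1,\dots,S_d$ consists of a finite set $\Cx\subset\Z^d_{\ge0}$ of \emph{complexes} and finitely many \emph{reactions} $y_k\to y_k'$ between distinct complexes. Reaction $k$ has a \emph{rate constant} $\kappa_k\ge0$ and a \emph{reaction vector} $\zeta_k=y_k'-y_k$.
\end{definition}

\noindent\textbf{Stochastic model.} The Markov chain $X_t$ jumps from $x$ to $x+\zeta_k$ with intensity
\begin{equation}\label{eq:intensity}
\lambda_k(x)=\kappa_k\frac{x!}{(x-y_k)!}\,1_{\{x\ge y_k\}}.
\end{equation}
Its forward equation, or \emph{chemical master equation}, is
\begin{equation}\label{eq:CME}
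\frac{d}{dt}P(x,t)=\sum_k\big[\lambda_k(x-\zeta_k)P(x-\zeta_k,t)-\lambda_k(x)P(x,t)\big],\qquad x\in\Z^d_{\ge0},\quad t\ge0.
\end{equation}
By a \emph{solution of the master equation} we mean a function $P\ge0$, continuously differentiable in $t$, that satisfies \eqref{eq:CME} and $\sum_xP(x,t)\le1$. The distribution of $X_t$, with the chain killed if it explodes, is such a solution \cite[Section 2.8]{Norris}. We assume neither uniqueness nor non-explosivity.

\medskip

\noindent\textbf{Deterministic model.} The concentrations obey the \emph{rate equation}
\begin{equation}\label{eq:ODE}
\dot c(t)=\sum_k\kappa_kc(t)^{y_k}(y_k'-y_k).
\end{equation}
Its right side is polynomial, so each initial condition determines a unique maximal solution. For $z\in\Z^d_{\ge0}$, the \emph{net flux} into $z$ is
\begin{equation}\label{eq:flux}
F_z(c)=\sum_{k:y_k'=z}\kappa_kc^{y_k}-\sum_{k:y_k=z}\kappa_kc^{z},
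\end{equation}
which vanishes identically if $z\notin\Cx$.

\begin{definition}[\cite{ASY}]\label{def:DR}
A solution $c(t)$ of \eqref{eq:ODE} satisfies the \emph{DR condition} if $F_z(c(t))=0$ whenever $\|z\|_1\ge2$, at every $t\ge0$ for which it is defined.
\end{definition}

For any function $\varphi$ of the complexes, collecting terms gives
\begin{equation}\label{eq:regroup}
\sum_k\kappa_kc^{y_k}\big(\varphi(y_k')-\varphi(y_k)\big)=\sum_zF_z(c)\varphi(z).
\end{equation}
The choice $\varphi=1$ shows that $\sum_zF_z(c)=0$, and the choice $\varphi(z)=z$ turns \eqref{eq:ODE} into $\dot c=\sum_zF_z(c)z$. Consequently, a differentiable function $c(t)$ \emph{solves \eqref{eq:ODE} and satisfies the DR condition if and only if}
\begin{equation}\label{eq:star}
F_0(c)=-\sum_{i=1}^d\dot c_i,\qquad
F_{e_i}(c)=\dot c_i\quad(1\le i\le d),\qquad
F_z(c)=0\quad(\|z\|_1\ge2).
\end{equation}

The first two equations show that it makes no difference whether existence for all time is built into Definition \ref{def:DR}.

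\begin{lemma}\label{lem:global}
If the solution of \eqref{eq:ODE} with $c(0)=\tilde c\in\R^d_{>0}$ satisfies the DR condition, then it exists and lies in $\R^d_{>0}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $K=\sum_k\kappa_k$, and let $[0,T)$ be the largest interval on which $c(t)$ exists and lies in $\R^d_{>0}$. On this interval, dropping the first sum in \eqref{eq:flux} gives $F_z(c)\ge-Kc^z$. Taking $z=e_i$ and $z=0$ in \eqref{eq:star}, we get
\[
\dot c_i\ge-Kc_i\qquad\text{and}\qquad\sum_i\dot c_i\le K.
\]
Hence $\tilde c_ie^{-Kt}\le c_i(t)\le\|\tilde c\|_1+Kt$. If $T$ were finite, the solution would stay in a compact subset of $\R^d_{>0}$ and could be continued past $T$. So $T=\infty$.
\end{proof}

\section{Motivation and results}\label{sec:results}

\subsection{Motivation from coherent states}

In the formalism going back to Doi \cite{Doi}, a distribution is encoded by its generating function in variables $u=(u_1,\dots,u_d)$, and $p_c$ becomes the \emph{coherent state} $\exp\big(\sum_ic_i(u_i-1)\big)$. The right side of \eqref{eq:CME} multiplies this state by the polynomial $\sum_k\kappa_kc^{y_k}(u^{y_k'}-u^{y_k})$. Baez and Fong \cite{BF} used this fact to reprove the result of \cite{ACK}, and Baez \cite[Theorem 9]{Baez} showed that the mean obeys the rate equation at any instant when the state is coherent.

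If $c$ depends on time, then differentiation in $t$ multiplies the coherent state by $\sum_i\dot c_i(u_i-1)$. The master equation therefore asks that
\[
\sum_i\dot c_i(u_i-1)=\sum_zF_z(c)u^z.
\]
The left side has degree at most one in $u$, which explains why exactly the complexes of order two or more must be balanced. The proof below makes this comparison directly on the probabilities, where all the sums are finite, and does not rely on the present subsection.

\subsection{Main results}

The following is Theorem 3.1 of \cite{ASY}.

\begin{theorem}\label{thm:main}
Take any reaction network with intensities \eqref{eq:intensity}. Let $\tilde c\in\R^d_{>0}$, and let $P_\mu$ be a solution of the master equation with initial distribution $\mu=p_{\tilde c}$, for instance the distribution of $X_t$ when $X_0$ has distribution $\mu$. The following are equivalent:
\begin{enumerate}[(i)]
\item the solution of \eqref{eq:ODE} starting at $\tilde c$ satisfies the DR condition;
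\item there is a function $c:[0,\infty)\to\R^d$ with $c(0)=\tilde c$ such that $P_\mu(\cdot,t)=p_{c(t)}$ for all $t\ge0$;
\item the solution $c(t)$ of \eqref{eq:ODE} starting at $\tilde c$ exists for all $t\ge0$, and $P_\mu(\cdot,t)=p_{c(t)}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $P_\mu$ is an arbitrary solution, the theorem includes uniqueness under (i). Applied to the chain killed at explosion, it shows that no mass is lost. As $\mu$ charges every state, (i) therefore implies that the chain is non-explosive from every initial state.\hfill$\triangle$
\end{remark}

We need two more lemmas. The first decides when $p_{c(t)}$ satisfies the master equation.

\begin{lemma}\label{lem:compare}
Let $c:[0,\infty)\to\R^d$ be differentiable. Then $p_{c(t)}$ satisfies \eqref{eq:CME} if and only if $c(t)$ satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
From \eqref{eq:poisson} and \eqref{eq:intensity}, for all $x\in\Z^d$ and $c\in\R^d$,
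\begin{equation}\label{eq:shift}
\frac{\partial}{\partial c_i}p_c(x)=p_c(x-e_i)-p_c(x),\qquad
\lambda_k(x)p_c(x)=\kappa_kc^{y_k}p_c(x-y_k).
\end{equation}
For $P=p_c$, the $k$th summand in \eqref{eq:CME} is thus $\kappa_kc^{y_k}\big(p_c(x-y_k')-p_c(x-y_k)\big)$. By the chain rule and \eqref{eq:regroup}, equation \eqref{eq:CME} becomes
\begin{equation}\label{eq:key}
\sum_i\dot c_i\big(p_c(x-e_i)-p_c(x)\big)=\sum_zF_z(c)\,p_c(x-z),\qquad x\in\Z^d_{\ge0}.
\end{equation}
The translates $p_c(\cdot-z)$, $z\in\Z^d_{\ge0}$, are linearly independent. Indeed, given a nontrivial finite combination $\sum_za_zp_c(\cdot-z)$, choose $x$ of least $1$-norm with $a_x\ne0$. Only terms with $z\le x$ contribute at $x$, so the value there is $a_xp_c(0)\neq0$. Hence \eqref{eq:key} holds if and only if each translate has the same coefficient on both sides, and this is \eqref{eq:star}.
\end{proof}

The second lemma rules out other solutions.

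\begin{lemma}\label{lem:unique}
Let $P$ and $Q$ be solutions of the master equation with $P(\cdot,0)=Q(\cdot,0)$. Suppose that for all $t\ge0$ and all $k$,
\begin{equation}\label{eq:finite}
\sum_xQ(x,t)=1\qquad\text{and}\qquad\int_0^t\sum_x\lambda_k(x)Q(x,s)\,ds<\infty.
\end{equation}
Then $P=Q$.
\end{lemma}

\begin{proof}
Let $v=\max\{Q-P,0\}$, which is locally Lipschitz in $t$ and vanishes at $t=0$. At every $t>0$ where the derivative exists,
\[
\frac{d}{dt}v(x,t)\le\sum_k\lambda_k(x-\zeta_k)v(x-\zeta_k,t)-\sum_k\lambda_k(x)v(x,t).
\]
If $v(x,t)>0$, this follows from \eqref{eq:CME} for $Q-P$, because $Q-P\le v$ everywhere, with equality at $x$ for times near $t$. If $v(x,t)=0$, then $v(x,\cdot)$ has a minimum at $t$, so the left side is zero, while the right side is nonnegative.

Integrate over $[0,t]$ and sum over $x\in\Z^d_{\ge0}$. The two terms on the right have the same total, by the shift $x\mapsto x+\zeta_k$ (note that $\lambda_k(x)>0$ implies $x+\zeta_k\ge0$). This total is finite by \eqref{eq:finite}, since $0\le v\le Q$. Thus $\sum_xv(x,t)\le0$, that is, $Q\le P$. As $Q$ has mass one and $P$ has mass at most one, $P=Q$.
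\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (iii) contains (ii).

\medskip
\noindent\textit{(ii) $\implies$ (i).} The function $c_i(t)=P_\mu(e_i,t)/P_\mu(0,t)$ is differentiable, so Lemma \ref{lem:compare} gives \eqref{eq:star}. Therefore $c(t)$ is the solution of \eqref{eq:ODE} starting at $\tilde c$, and it satisfies the DR condition.

\medskip
\noindent\textit{(i) $\implies$ (iii).} By Lemma \ref{lem:global}, $Q(\cdot,t)=p_{c(t)}$ is defined and is a probability distribution for all $t\ge0$. By Lemma \ref{lem:compare}, $Q$ solves the master equation. By \eqref{eq:shift}, $\sum_x\lambda_k(x)Q(x,t)=\kappa_kc(t)^{y_k}$, which is continuous in $t$. So \eqref{eq:finite} holds, and Lemma \ref{lem:unique} gives $P_\mu=Q$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows how to compute with \eqref{eq:star}. The second shows why a step such as Lemma \ref{lem:unique} is needed.

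\begin{example}
The decaying-dimerization network treated in \cite{ASY} is
\[
S_1\xrightarrow{\ \kappa_1\ }2S_2,\qquad
2S_2\xrightarrow{\ \kappa_2\ }S_1,\qquad
S_1\xrightarrow{\ \kappa_3\ }S_3,\qquad
S_2\xrightarrow{\ \kappa_4\ }\emptyset,
\]
with positive rate constants. Its only higher order complex is $2S_2$, and \eqref{eq:star} reduces to
\[
\kappa_1c_1=\kappa_2c_2^2,\qquad \dot c_1=-\kappa_3c_1,\qquad \dot c_2=-\kappa_4c_2,\qquad \dot c_3=\kappa_3c_1.
\]
Thus $c_1(t)=\tilde c_1e^{-\kappa_3t}$ and $c_2(t)=\tilde c_2e^{-\kappa_4t}$. The distribution stays a product of Poissons exactly when $\kappa_1\tilde c_1=\kappa_2\tilde c_2^{\,2}$ and $\kappa_3=2\kappa_4$, in agreement with \cite{ASY}.\hfill$\triangle$
\end{example}

\begin{example}
In \cite{ACKK} there is a one-species mass action system whose chain on $\{1,2,\dots\}$ has birth rate $x^4$ and death rate $x^2(x-1)^2$. It is shown there that $Q(x)=6/(\pi^2x^2)$ is a constant solution of the master equation, and that the chain explodes. The killed chain started from $Q$ loses mass, and so gives a second solution with the same initial condition. Hence a solution of mass one need not be the distribution of the process. Here the integral in \eqref{eq:finite} diverges for some $k$.\hfill$\triangle$
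\end{example}

\appendix

\section{Proof of linearity under the DR condition}\label{app:linear}

The next statement was not used above. Together with Lemma \ref{lem:global}, it recovers \cite[Lemma 2.1]{ASY}.

\begin{prop}
There is an affine map $L:\R^d\to\R^d$, depending only on the network and its rate constants, such that $\dot c=L(c)$ for every solution of \eqref{eq:ODE} that satisfies the DR condition.
\end{prop}

\begin{proof}
Let $Y$ be the Markov chain on the finite set $\Cx$ that jumps from $y_k$ to $y_k'$ at rate $\kappa_k$. Let $\tau=\inf\{s\ge0:\|Y_s\|_1\le1\}$ and $\varphi(z)=\EE[Y_\tau1_{\{\tau<\infty\}}\mid Y_0=z]$. If $\|z\|_1\le1$, then $\varphi(z)=z$. If $\|z\|_1\ge2$, then
\[
\sum_{k:y_k=z}\kappa_k\big(\varphi(y_k')-\varphi(z)\big)=0,
\]
by conditioning on the first jump, or trivially if $z$ is absorbing. The DR condition and \eqref{eq:regroup} now give
\[
\dot c=\sum_zF_z(c)z=\sum_zF_z(c)\varphi(z)=\sum_{k:\|y_k\|_1\le1}\kappa_kc^{y_k}\big(\varphi(y_k')-y_k\big),
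\]
and the last expression is affine in $c$.
\end{proof}

\end{document}
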